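\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\title{The Norm Spectrum of Barnes--Wall Lattices\\ Beyond Twice the Minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\Lambda_m\) be the Barnes--Wall lattice of dimension \(2^m\) and minimum \(d_m\). Cao, Hu, Huang and Yang recently found its norms below \(2d_m\). We determine all norms up to \(5d_m/2\), for every \(m\), and prove two theorems about the entire spectrum. For each fixed \(K\ge1\), the number of norms up to \(Kd_m\) has exact order \(m^{k(k-1)/2}\), where \(k=\lfloor K\rfloor\). The largest number that satisfies the divisibility condition for norms but is not a norm lies, for large \(m\), between constant multiples of \(m^{1/4}d_m\) and \(m^{1/2}d_m\). We also show that each shell below \(2d_m\) is a single orbit, and compute its size.
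\end{abstract}

\section{Introduction}

The lattices of Barnes and Wall \cite{BW} are Euclidean relatives of the binary Reed--Muller codes \cite{Forney}. Clifford groups act on them \cite{NRS}, their minimal vectors are stabilizer states \cite{KS}, and their larger norms have been used to measure how far a state is from being a stabilizer state \cite{Kalra}.

For a Reed--Muller code of minimum distance \(\delta\), the weights below \(2\delta\) were restricted by Berlekamp and Sloane \cite{BS}, and the words in this range were classified by Kasami and Tokura \cite{KT}. Kasami, Tokura and Azumi \cite{KTA} reached \(5\delta/2\). Lovett \cite{Lovett} showed that in fixed degree the relative weights are nowhere dense. We prove lattice counterparts of the last three results.

Let \(\Lambda_m\) have dimension \(2^m\) and minimum \(d_m=2^{m-1}\), where norm means squared length. Put
\[
N(x):=\|x\|^2/d_m,\qquad S_m:=\{N(x):x\in\Lambda_m\},\qquad h:=\lfloor m/2\rfloor-1.
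\]
It is classical that \(S_m\subseteq2^{-h}\Z\) for \(m\ge2\). In connection with a conjecture of Keller, Nebe \cite{Nebe} showed that \(S_m\) misses \((1,3/2)\). Cao, Hu, Huang and Yang \cite{CHHY} then proved
\begin{equation}\label{eq:old}
S_m\cap(1,2)=\{2-2^{-j}:1\le j\le h\},
\end{equation}
and asked about larger norms and about orbits. Our first theorem continues their list.

\begin{theorem}\label{thm:exact}
For every \(m\ge2\),
\[
S_m\cap(2,\tfrac52]=\{2+2^{-j}:1\le j\le h\}\cup\{\tfrac52-2^{-j}:3\le j\le h\}\cup\{\tfrac52-3\cdot2^{-j}:4\le j\le h\}.
\]
\end{theorem}

The next two theorems concern all multiples of the minimum. For a dyadic rational \(t\), let \(\wt(t)\) be the least number of terms \(\pm2^j\), \(j\in\Z\), with sum \(t\).

\begin{theorem}\label{thm:count}
Fix a real number \(K\ge1\) and put \(k=\lfloor K\rfloor\). Then \(|S_m\cap(0,K]|=\Theta_K\bigl(m^{k(k-1)/2}\bigr)\).
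\end{theorem}

\begin{theorem}\label{thm:global}
There are absolute constants \(c,C>0\) such that, for \(m\ge2\):
\begin{enumerate}
\item[(a)] every \(t\in2^{-h}\Z\) with \(t\ge6\lceil\sqrt{m/2}\,\rceil\) belongs to \(S_m\);
\item[(b)] every \(t\in S_m\) satisfies \(\wt(t)\le Ct^4\).
\end{enumerate}
Consequently \(\bigcup_mS_m\) is nowhere dense, and for large \(m\) the largest element of \(2^{-h}\Z\setminus S_m\) lies between \(cm^{1/4}\) and \(6\lceil\sqrt{m/2}\,\rceil\).
\end{theorem}

Finally, we determine the vectors behind \eqref{eq:old}.

\begin{theorem}\label{thm:orbits}
Every \(x\in\Lambda_m\) with \(1<N(x)<2\) is a sum of two minimal vectors. For \(2\le a\le m/2\), the vectors with \(N(x)=2-2^{1-a}\) form one orbit under lattice automorphisms, of size
\[
\frac{2^{a(2a+1)}}{r_a}\genfrac{[}{]}{0pt}{}{m}{2a}_2\ \prod_{i=1}^m(2^i+2),\qquad r_2=72,\quad r_a=2\ \ (a\ge3).
\]
\end{theorem}

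As in \cite{KS,CHHY}, we cut a vector into two halves along a Pauli operator. The Parseval argument of \cite{CHHY} shows that a least counterexample to Theorem~\ref{thm:exact} has norm \(35/16\) or lies in one of three families. We exclude the families with the Mermin--Peres square \cite{Mermin,Peres}, and \(35/16\) by finding successively closer minimal vectors.

The upper bound in Theorem~\ref{thm:count} and Theorem~\ref{thm:global}(b) come from a decomposition of an arbitrary vector into few lattice vectors, each sparse in suitable coordinates. Three ideas from other settings enter its proof: binomial coefficients as in Ward's bound for divisible codes \cite{Ward}, the indexing of Clifford moments by self-orthogonal codes \cite{NRS,GNW}, and restriction to independent hyperplanes as in Reed--Muller testing \cite{BKSSZ}.

Sections~\ref{sec:model} and~\ref{sec:pauli} set up the tools. Section~\ref{sec:below} proves Theorem~\ref{thm:orbits}, and Section~\ref{sec:construct} contains all the constructions. Section~\ref{sec:exclude} completes Theorem~\ref{thm:exact}, and Section~\ref{sec:general} completes Theorems~\ref{thm:count} and~\ref{thm:global}. Section~\ref{sec:end} states what remains open.

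\section{Barnes--Wall Lattices as Lattices of Polynomials}\label{sec:model}

\subsection{The Lattices and the Real Clifford Group}

A \emph{flat} is an affine subspace of \(V_m=\F_2^m\). We write \(1_U\) for the indicator of \(U\), \(\delta_p\) for that of a point, and \(\E\) for a uniform average. Every real function on \(V_m\) is uniquely a polynomial \(\sum_Ic_Iv_I\), where \(v_I=\prod_{i\in I}v_i\) and \(v_i\in\{0,1\}\). The usual recursion \cite[Proposition~2.1]{CHHY} says that
\[
\Lambda_m=\Bigl\{\sum c_Iv_I:c_I\in2^{\lfloor|I|/2\rfloor}\Z\Bigr\},\qquad
\Delta_m=\Bigl\{\sum c_Iv_I:c_I\in2^{\lceil|I|/2\rceil}\Z\Bigr\},
\]
where \(\Delta_m\) is the companion lattice. Note that \(\Delta_m\) is a ring. Put \(\Lambda_m'=\Delta_m/\sqrt2\) and \(\langle x,y\rangle=2\E xy\), so that \(N(x)=\langle x,x\rangle\). We use the following standard facts \cite{BW,NRS}.

The real Clifford group \(\cC_m\) is generated by the affine permutations of \(V_m\), the sign changes \((-1)^q\) with \(\deg q\le2\), and the orthogonal Hadamard transforms \(H_i\) in one variable. Generators of the first two kinds preserve \(\Lambda_m\) and \(\Lambda'_m\), and each \(H_i\) exchanges them. Let \(G_m\) be the stabilizer of \(\Lambda_m\) in \(\cC_m\).

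Let \(\cL_m\) be \(d_m^{-1/2}\Lambda_m\) for odd \(m\) and \(d_m^{-1/2}\Lambda'_m\) for even \(m\). With the standard inner product, it is isometric to \((\Lambda_m,\langle\,,\rangle)\); in \(\cL_m\) we use \(\langle\,,\rangle\) for the standard product. It is spanned by its \(\prod_{i=1}^m(2^i+2)\) minimal vectors, which are
\begin{equation}\label{eq:min}
2^{-a}(-1)^q1_U,\qquad U\text{ a flat of dimension }2a,\quad\deg q\le2.
\end{equation}
We write \(\varphi_a=2^{-a}1_U\) when \(U\) is spanned by the first \(2a\) unit vectors. By \eqref{eq:min}, \(G_m\) is transitive on minimal vectors, and their inner products are \(0\) or \(\pm2^{-a}\).

Restriction to an \(r\)-flat maps \(\Lambda_m\) into \(\Lambda_r\) and \(\Lambda'_m\) into \(\Lambda'_r\). If \(x\in\Lambda_m\cup\Lambda'_m\) vanishes on a hyperplane, the restriction of \(x/\sqrt2\) to its complement lies in \(\Lambda_{m-1}\cup\Lambda'_{m-1}\). Extension by zero from an \(r\)-flat embeds \(\cL_r\) in \(\cL_m\), so \(S_r\subseteq S_m\).

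We also use that a nonzero Boolean polynomial of degree at most \(r\) has support of density at least \(2^{-r}\), with equality only for flats, and that its weight is even if \(r<m\).

\subsection{Arithmetic of the Coordinates}

\begin{lemma}\label{lem:arith}
Let \(y\ne0\) belong to \(\Lambda_m\), respectively to \(\Delta_m\).
\begin{enumerate}
\item[(a)] Let \(2^j\) be the largest power of two dividing all values of \(y\). Then \(y/2^j\bmod2\) has degree at most \(2j+1\), respectively \(2j\). If \(\E y^2<9/2\), respectively \(\E y^2<9\), then some value of \(y\) is \(\pm2^j\).
\item[(b)] We have \(y^2\in\Delta_m+\sum_i\Z v_i\), respectively \(y^2\in\Z+2\Delta_m\). If all values of \(y\) are odd, the set where \(y\equiv\pm3\pmod8\) is empty or has density at least \(1/64\), respectively \(1/16\).
\item[(c)] If \(M=\|y\|_\infty\), the set where \(|y|=M\) has density at least \(16^{-M}\).
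\end{enumerate}
\end{lemma}

\begin{proof}
(a) The degree bounds are read off from the coefficients. They show that \(y/2^j\) is odd on a set of density at least \(2^{-2j-1}\), respectively \(2^{-2j}\). This gives the second claim.

(b) Expand \(y^2=\sum c_I^2v_I+2\sum_{I<J}c_Ic_Jv_{I\cup J}\), for any ordering of the index sets. This proves the first claim. Hence \((y^2-1)/8\bmod2\) has degree at most \(6\), respectively \(4\).

(c) If \(2^j\mid c\), then \((1+2u)^c\equiv1\pmod{2^{j+1}}\) in \(\Z[[u]]\). So every factor of
\[
(1+2u)^y=\prod_I\bigl(1+((1+2u)^{c_I}-1)v_I\bigr)
\]
has coefficients in the ring \(\Delta_m\). Thus \(2^k\binom yk\in\Delta_m\) for all \(y\in\Lambda_m\) and \(k\ge0\). We may assume \(\max y=M\). Then \(4^M\binom{y+M}{2M}=4^M1_{\{y=M\}}\) is a nonzero element of \(\Delta_m\), so its mean square is at least \(1\).
\end{proof}

All values of an element of \(\Delta_m\) have the same parity. An \emph{odd form} of \(x\in\Lambda_m\) is a vector \(X=\sqrt2\,gx\in\Delta_m\), with \(g\in\cC_m\), whose values are odd. For odd \(t\), write \(\pm t=1-4f\) with \(f\in\Z\) and put \(\omega(t)=\binom f2\). This is nondecreasing in \(|t|\), and begins
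\[
\begin{array}{c|ccccc}
|t|&1,3&5,7&9,11&13,15&17,19\\\hline
\omega(t)&0&1&3&6&10
\end{array}
\]

\begin{lemma}\label{lem:odd}
If \(x\in\Lambda_m\) and \(N(x)\notin2S_m\), then \(x\) has an odd form. For each odd form \(X\), the function \(\omega(X)\bmod2\) has degree at most \(8\), and there is a minimal vector \(s\) with
\[
\langle x,s\rangle=\tfrac12(3-N(x))+16\,\E\,\omega(X).
\]
In particular \(N(x-s)\le2N(x)-2\).
\end{lemma}

\begin{proof}
Let \(X_0=\sqrt2H_1x=\sum c_Iv_I\in\Delta_m\). Since \(N(x)=2N(X_0/2)\), we have \(X_0\notin2\Lambda_m\). So for some \(I\) of even size, \(2^{-|I|/2}c_I\) is odd. Up to sign this is a value of \((\prod_{i\in I}H_i)X_0\), which is therefore an odd form.

For an odd form \(X=\sqrt2gx\), the function \((X-1)/2\bmod2\) is a polynomial \(q\) of degree at most \(2\). Thus \(X=(-1)^q(1-4f)\) with \(f\) integer-valued and \(4f\in\Delta_m\). Take \(s=g^{-1}(-1)^q/\sqrt2\). Then \(\langle x,s\rangle=\E(1-4f)\), and the formula follows by averaging
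\[
(1-4f)^2+2(1-4f)-3=32\tbinom f2.
\]
If \(f=\sum b_Iv_I\), then \(\binom f2=\sum\binom{b_I}2v_I+\sum_{I<J}b_Ib_Jv_{I\cup J}\). Here \(2\mid b_I\) for \(|I|\ge5\) and \(4\mid b_I\) for \(|I|\ge7\). The degree bound follows.
\end{proof}

\section{Pauli Operators and Recursive Decompositions}\label{sec:pauli}

The \emph{Pauli operators} are \(\pm R_{a,b}\), where \(R_{a,b}x(v)=(-1)^{a\cdot v}x(v+b)\). They are symmetric if \(a\cdot b=0\) and antisymmetric otherwise. Let
\[
\cP=\{(a,b)\ne0:a\cdot b=0\},\qquad|\cP|=(2^m-1)(2^m+2)/2.
\]
An \emph{observable} is an operator \(\pm R_{a,b}\) with \((a,b)\in\cP\). The group \(\cC_m\) normalizes the Pauli group and induces the full orthogonal group of the form \(a\cdot b\) \cite{NRS}. All transitivity statements below follow from this and Witt's theorem. Put \(P_x(R)=\langle x,Rx\rangle\).

Let \(x\in\Lambda_m\cup\Lambda'_m\) and let \(R\) be an observable. Choose \(g\in\cC_m\) with \(gRg^{-1}=(-1)^{v_1}\), and let \(x_R\) be the restriction of \(gx\) to \(v_1=0\). Then
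\begin{equation}\label{eq:half}
N(x_R)=N(x)+P_x(R)\in S_{m-1}.
\end{equation}
The values of \(P_{x_R}\) on symmetric Pauli operators are the numbers \(P_x(S)+P_x(RS)\), where \(S\) is a symmetric Pauli operator commuting with \(R\). Hence, for commuting observables \(R\) and \(S\ne\pm R\),
\begin{equation}\label{eq:quarter}
N(x)+P_x(R)+P_x(S)+P_x(RS)\in S_{m-2}.
\end{equation}

The next lemma contains the real form of the Parseval identity of \cite{CHHY}. It also shows that the numbers \(P_x(R)\) are themselves the coordinates of a lattice vector.

\begin{lemma}\label{lem:bell}
Let \(m\ge2\), \(x\in\Lambda_m\cup\Lambda'_m\), and \(y(a,b)=2^{\lfloor m/2\rfloor}P_x(R_{a,b})\).
\begin{enumerate}
\item[(a)] For even \(m\), \(y\in\Delta_{2m}\) and \(\E y^2=N(x)^2\). For odd \(m\), \(y\in\Lambda_{2m}\) and \(\E y^2=N(x)^2/2\).
\item[(b)] The function \(a\mapsto y(a,0)/2\) lies in \(\Delta_m+2^h\Z^{V_m}\) for even \(m\), and in \(\Lambda_m+2^h\Z^{V_m}\) for odd \(m\).
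\end{enumerate}
\end{lemma}

\begin{proof}
(a) Comparing coefficients gives \(2x\otimes x\in\Delta_{2m}\), so the function \((v,b)\mapsto2x(v)x(v+b)\) lies in \(\Delta_{2m}\). Its mean square is \(N(x)^2\). The \(m\) Hadamard transforms in \(v\) carry it to \(2^{m/2}P_x(R_{a,b})\). They carry \(\Delta_{2m}\) to itself for even \(m\), and to \(\sqrt2\Lambda_{2m}\) for odd \(m\).

(b) The function is \(2^{-\lceil m/2\rceil}\sum_v(-1)^{a\cdot v}x(v)^2\). By Lemma~\ref{lem:arith}(b), \(x^2\in\Delta_m+\frac12\Z+\sum\Z v_i\). The part in \(\Delta_m\) is transformed as in (a). The other parts contribute multiples of \(2^{m-1-\lceil m/2\rceil}=2^h\).
\end{proof}

\section{Vectors Below Twice the Minimum}\label{sec:below}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
We work in \(\cL_m\) and use induction on the norm \(N\in(1,2)\) of \(x\). By Lemma~\ref{lem:odd}, \(x=s+x'\) with \(s\) minimal and \(0<\|x'\|^2\le2N-2<N\). We may assume that \(x'=s_1+s_2\) with \(s_1,s_2\) minimal. If two of \(s,s_1,s_2\) have inner product at most \(-1/2\), their sum is zero or minimal, and we are done.

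Otherwise the three inner products are at least \(-1/4\) and have sum less than \(-1/2\). So they are \(-1/4,-1/4,\gamma\) in some order, with \(\gamma<0\) and \(N=2+2\gamma\). The bound on \(\|x'\|^2\) gives \(\langle s_1,s_2\rangle\le2\gamma\). Thus we may assume
\[
s=\delta_0,\qquad\langle s_1,s_2\rangle=s_1(0)=-\tfrac14,\qquad s_2(0)=-2^{-k},\quad k\ge3.
\]
The sum \(\sum_vs_1(v)s_2(v)=-1/4\) has terms \(\pm2^{-k-2}\), indexed by a subspace of size at most \(16\), and its term at \(0\) is positive. This forces \(k=3\) and sixteen terms, exactly four of them positive. The signs are given by a quadratic polynomial, so these four points form a plane \(W\ni0\). The minimal vector \(s'=2s_11_W\) has \(\langle s',s\rangle=-1/2\) and \(\langle s',x'\rangle=3/4\). Hence \(x=(s+s')+(x'-s')\) is a sum of two minimal vectors.

By \eqref{eq:min}, every ordered pair of minimal vectors with inner product \(-2^{-a}\) is \(G_m\)-equivalent to \((\delta_0,-\varphi_a)\). Each first member has \(2^{a(2a+1)}\genfrac{[}{]}{0pt}{}{m}{2a}_2\) partners. It remains to count the pairs with sum \(\delta_0-\varphi_a\), that is, the minimal vectors \(s\) with
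\[
\langle s,\delta_0\rangle+\langle s,-\varphi_a\rangle=1-2^{-a}.
\]
For \(a\ge3\), one summand must be \(1\), giving two solutions. For \(a=2\), the summands may also be \((\frac12,\frac14)\) or \((\frac14,\frac12)\). In the first case \(s=\delta_0-\frac121_W\), where \(W\) is one of the \(35\) planes through \(0\) in the support of \(\varphi_2\). The second case is symmetric, so \(r_2=72\).
\end{proof}

\section{Construction of Norms}\label{sec:construct}

In this section we work in \(\cL_m\). Tensor products refer to decompositions of \(V_m\) into blocks of coordinates.

\subsection{The Norms in Theorem~\ref{thm:exact}}

The vector \(\delta_0+\varphi_{j+1}\in\cL_{2j+2}\) has norm \(2+2^{-j}\). On \(\F_2^4\times\F_2^{2j-2}\), with \(p\ne0\), the vectors
\[
(\delta_0-\varphi_2)\otimes\delta_0+\delta_p\otimes\varphi_{j-1},\qquad
(\delta_0-\varphi_2)\otimes\delta_0-\delta_0\otimes\varphi_{j-1}
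\]
have norms \(\frac52-2^{-j}\) and \(\frac52-3\cdot2^{-j}\). Since \(j\le h\) means \(2j+2\le m\), every listed value occurs.

\subsection{The Lower Bound in Theorem~\ref{thm:count}}

We may assume \(k\ge2\) and \(m\) large. Put \(r=\lfloor m/(2k^2)\rfloor\). Given a \(\binom k2\)-subset of \(\{1,\dots,r\}\), label its elements \(t_{ij}\), \(i<j\le k\), with \(t_{12}\) the largest. Choose coordinate sets \(A_1,\dots,A_k\) of size \(2kr\) with \(|A_i\cap A_j|=2t_{ij}\), using a separate block for each pair and filling up with private coordinates. Let \(s_i\) be \(2^{-kr}\) times the indicator of the span of \(A_i\). Then
\[
\|-s_1+s_2+\dots+s_k\|^2=k+2\sum_{i<j}\pm4^{t_{ij}-kr}.
\]
The largest term of the sum is negative, so this norm is less than \(k\). Expansions in base \(4\) with digits \(0,\pm1\) are unique, so different subsets give different norms. This yields \(\Omega_k(m^{k(k-1)/2})\) norms.

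\subsection{Proof of Theorem~\ref{thm:global}(a)}

Since \(S_m\) increases with \(m\), we may assume that \(t\) has denominator exactly \(2^h\), that \(m=2h+2\), and that \(t\ge6r\), where \(r=\lceil\sqrt{h+1}\,\rceil\).

For \(h\ge1\), the vectors \(\varphi_1\otimes\delta_0\pm\delta_0\otimes\varphi_h\) have norms \(2\pm2^{-h}\) and vanish on a flat of codimension \(2\). Any vector of \(\cL_{2h}\) can be added on that flat, so \(S_{2h+2}\supseteq S_{2h}+\{0,2\pm2^{-h}\}\). Also \(S_2\) contains all nonnegative integers, by the four-square theorem. By induction,
\begin{equation}\label{eq:linear}
S_{2j+2}\supseteq2^{-j}\Z\cap[2j,\infty)\qquad(j\ge0).
\end{equation}

Put \(r'=\lfloor(h+2)/r\rfloor-1\le r\). If \(r'<2\), then \(2h<6r\) and \eqref{eq:linear} applies. Otherwise let \(a=h+2-rr'\in[r,2r)\). On
\(V_m=\F_2^{2a}\times\F_2^{2(r-1)}\times\F_2^{2r(r'-1)}\) take the minimal vectors
\[
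s_i=\delta_{p_i}\otimes\varphi_i\otimes\delta_0\quad(0\le i<r),\qquad
s'_j=2^{-a}(-1)^{\ell_j}\otimes\delta_0\otimes\varphi_{rj}\quad(0\le j<r').
\]
Here the \(p_i\) are linearly independent and the \(\ell_j\) are distinct linear forms. Since \(2^{2a-r}\ge r'\), the values \(\ell_j(p_i)\) can be prescribed freely. Each family is orthonormal, and
\[
\langle s_i,s'_j\rangle=(-1)^{\ell_j(p_i)}2^{-a-i-rj}.
\]
So the sum of all these vectors has norm \(r+r'+u\), where \(u=\sum_{n=a-1}^h\pm2^{-n}\) has arbitrary signs. Thus \(u\) can be any odd multiple of \(2^{-h}\) in \((0,2^{2-a})\). Choose \(u\equiv t\pmod{2^{2-a}}\).

The remainder \(t-r-r'-u\) lies in \(2^{2-a}\Z\) and exceeds \(2(a-2)\). By \eqref{eq:linear} it belongs to \(S_{2a-2}\subseteq S_{2h}\). Our vectors vanish on the flat where the second and third blocks both have first coordinate \(1\). Adding a vector of the remaining norm on this flat gives norm \(t\).\qed

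\section{Exclusion of All Other Norms up to \texorpdfstring{\(5d_m/2\)}{5d/2}}\label{sec:exclude}

\subsection{The Norm \texorpdfstring{\(35/16\)}{35/16}}

\begin{lemma}\label{lem:base}
We have \(35/16\notin S_{11}\).
\end{lemma}

\begin{proof}
Suppose that \(x\in\Lambda_{11}\) has \(N(x)=35/16\). It is not a sum of at most two minimal vectors. If it were a sum of three, their inner products would be at least \(-1/4\) and have sum \(-13/32\). They would then be \(-1/4,-1/8,-1/32\). In \(\cL_{11}\) we could take the three vectors to be \(\delta_0,s_1,s_2\) with \(s_1(0)=-1/4\) and \(s_2(0)=-1/8\). Now \(32\langle s_1,s_2\rangle\) is a sum of signs over a subspace, and the sign at \(0\) is positive. Such a sum is never \(-1\).

Call \(t\) \emph{attained} if \(t=32\langle x,s\rangle\) for a minimal vector \(s\). Moving \(s\) to \(32\delta_0\) turns \(x\) into a vector \(y\in\Lambda_{11}\) with
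\[
y(0)=t,\qquad\textstyle\sum_vy(v)^2=2240.
\]
In particular \(t\) is an integer. If \(t\ge20\), then \(N(x-s)<2\), contradicting Theorem~\ref{thm:orbits} and the first paragraph. So \(t\le19\).

By \eqref{eq:old} and Lemma~\ref{lem:odd}, \(x\) has an odd form. For every odd form \(X\), the number \(13+\Omega/4\) is attained, where \(\Omega=\sum_v\omega(X(v))\). Moreover,
\begin{equation}\label{eq:eight}
\omega(X)\text{ is odd at no point or at eight or more points.}
\end{equation}
Since the positive even values of \(\omega\) are at least \(6\), we have \(\Omega\ne4\). So one of \(13,15,16,17,18,19\) is attained. We show that \(19\) is impossible, and that each of the others leads to a larger attained value which is at least \(16\). This will be a contradiction.

We obtain odd forms as follows. Hadamard transforms along a subspace \(W\) of dimension \(2j+1\) give a vector \(X=\sqrt2gy\in\Delta_{11}\) whose values include
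\(2^{-j}\sum_{v\in W}\chi(v)y(v)\), one for each character \(\chi\) of \(W\).

\emph{Case 1: \(t\) odd.} If all values of \(y\) were odd, then \(\sum(y^2-1)=192\). So \(t=13\), and at most \(24\) values would differ from \(\pm1\), contrary to Lemma~\ref{lem:arith}(b). As \(y\bmod2\) is affine, exactly half the values are even. One of them, say \(y(p)\), is zero, because \(1024+4\cdot1024>2240\). The line \(W=\{0,p\}\) gives an odd form with two values equal to \(t\).

For \(t=13,15\), we get \(\Omega\ge12\) and an attained value at least \(16\). For \(t=17\), we get \(\Omega\ge20\) and a value at least \(18\). For \(t=19\), the bound \(\Omega\le24\) and \eqref{eq:eight} force all other values of \(X\) to be \(\pm1\) or \(\pm3\). Since \(\sum X^2=4480\), exactly \(214\) are \(\pm3\). Then \((X^2-1)/8\bmod2\) has degree at most \(4\) and weight \(216\). But by \cite{BS}, such a polynomial in eleven variables with weight below \(256\) has weight \(256-2^i\).

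\emph{Case 2: \(t=18\).} The set \(U\) where \(y\) is even is either \(V_{11}\) or a hyperplane through \(0\). The support of \(y\) in \(U\) has at most \(1+(2240-324)/4=480\) points in the first case, and at most \(1+(1216-324)/4=224\) in the second. Both numbers are less than \(|U|/4\). So every subspace of \(U\) of dimension at most \(2\) has a coset in \(U\) missing the support. Adjoining such cosets in turn gives a \(3\)-space \(W\) meeting the support only at \(0\). The resulting odd form has eight values \(9\). Thus \(\Omega\ge24\), and \(19\) is attained.

\emph{Case 3: \(t=16\).} Let \(2^j\) be the largest power of two dividing \(y\). If \(8\mid y\), then \(y/8\bmod2\) has degree at most \(7\) and hence even weight, whereas \(\sum(y/8)^2=35\). So \(j\le2\). By Lemma~\ref{lem:arith}(a), \(|y(p)|=2^j\) for some \(p\). The support of \(y\) has at most \(1+1984/4^j<2048/4^j\) points. As in Case~2, we can enlarge \(\{0,p\}\) to a subspace \(W\) of dimension \(2j+1\) containing no further point of the support. The resulting odd form takes each of the values \(2^{4-j}\pm1\) at least \(4^j\) times. For \(j=0,1,2\) alike, \(\Omega\ge16\), so a value at least \(17\) is attained.
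\end{proof}

\subsection{The Induction}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let \(E\) consist of \(0,1,2\) and all numbers listed in \eqref{eq:old} and Theorem~\ref{thm:exact}, with no upper bound on \(j\). Since \(S_m\subseteq2^{-h}\Z\), it suffices to prove \(S_m\cap[0,\frac52]\subseteq E\). Take a counterexample \(x\in\Lambda_m\) with \(m\) least, and put \(N=N(x)\). Then \(2<N<5/2\). The only multiple of \(1/16\) in this interval outside \(E\) is \(35/16\). So Lemma~\ref{lem:base} gives \(h\ge5\) and \(m\ge12\).

Put \(\eps=2^{-h}\) and \(z(R)=P_x(R)/\eps\), which is an integer by \eqref{eq:half}. Call an integer \(k\) \emph{forbidden} if \(N+k\eps\in[0,\frac52]\setminus E\). By \eqref{eq:half}, \eqref{eq:quarter} and minimality, neither \(z(R)\) nor \(z(R)+z(S)+z(RS)\) is forbidden, for commuting observables \(R\) and \(S\ne\pm R\). Note that \(z(-R)=-z(R)\). Lemma~\ref{lem:bell}(a) gives
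\begin{equation}\label{eq:mean}
\sum_{a,b}z(R_{a,b})^2=2^mz(I)^2<\tfrac{25}{16}4^m,\qquad
\E_{\cP}z^2=\frac{2z(I)^2}{2^m+2}<
\begin{cases}25/8,&m\text{ even},\\25/16,&m\text{ odd}.\end{cases}
\end{equation}
As \(0\) is forbidden, some observable has \(|z|=1\). Hence \(N\pm\eps\in E\). This leaves three possibilities, in each of which \(z(I)=N/\eps\) is odd:
\[
\begin{array}{c|ccc}
N&2+3\eps&\frac52-7\eps&\frac52-5\eps\\[2pt]\hline
\text{some forbidden integers}&0,\ 2,\ 3&0,\ 2,\ -3&0,\ -2,\ -5
\end{array}
\]

We first show that \(z\) is odd on \(\cP\). By Lemmas~\ref{lem:bell}(a) and~\ref{lem:arith}(a), \(1+a\cdot b+z(R_{a,b})\bmod2\) has degree at most \(3\). Its support is the set of points of \(\cP\) where \(z\) is even, and there \(|z|\ge4\). A nonempty support would contribute at least \(16\cdot4^m/8\) to the sum in \eqref{eq:mean}, which is too much.

For commuting observables \(R\) and \(S\ne\pm R\), call \(\{R,S,RS\}\), taken up to signs, a \emph{line}. Its \emph{type} is \(z(R)z(S)z(RS)\bmod4\), which does not depend on the signs of \(R\) and \(S\). A \emph{square} is a \(\cC_m\)-conjugate of the Mermin--Peres array of two-qubit Pauli matrices
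\[
\begin{matrix}
X\otimes I&I\otimes X&X\otimes X\\
I\otimes Z&Z\otimes I&Z\otimes Z\\
X\otimes Z&Z\otimes X&Y\otimes Y
\end{matrix}
\]
Its rows and columns are lines. The operators in the last column have product \(-I\), and those in each of the other five lines have product \(I\). So the six types have product \(-1\), and therefore
\begin{equation}\label{eq:square}
\text{the six lines of a square never all have the same type.}
\end{equation}

\emph{Case 1: \(N=2+3\eps\) or \(N=\frac52-7\eps\).} Consider a line on which \(|z|=1\). If its type is \(\sigma=\pm1\), a choice of signs gives \(z(R)+z(S)+z(RS)=3\sigma\). One of \(\pm3\) is forbidden, so all such lines have the same type. By \eqref{eq:square}, every square has an entry with \(|z|\ne1\), and hence with \(|z|\ge5\). Averaging over squares gives \(\E_\cP z^2\ge(8+25)/9\), contrary to \eqref{eq:mean}.

\emph{Case 2: \(N=\frac52-5\eps\).} Let \(A\subseteq\cP\) be the set where \(|z|=3\). We claim that every line meeting \(A\) has type \(-1\). Let \(z(R)=-3\). The values \(\eps(z(S)+z(RS))\) of \(P_{x_R}\) are multiples of \(2\eps\). Suppose that one is not a multiple of \(4\eps\). Since \(N(x_R)<3\), Lemmas~\ref{lem:bell}(a) and~\ref{lem:arith}(a) show that one of them equals \(-2\eps\). The corresponding \(S\) is not \(\pm I\) or \(\pm R\), because \(N(x_R)\ge2\). Then \(z(R)+z(S)+z(RS)=-5\), which is forbidden. So \(z(RS)\equiv-z(S)\pmod4\) for all observables \(S\) commuting with \(R\), and the claim follows.

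Next we show that \(A\) is large. We have \(z(I)\equiv3\pmod8\). Apply Lemmas~\ref{lem:bell}(b) and~\ref{lem:arith}(b) to every \(gx\), and average over \(g\in\cC_m\). The proportion of \(\cP\) on which \(z\equiv\pm3\pmod8\) is then at least \(1/16-2^{-m}\) for even \(m\), and at least \(1/64-2^{-m}\) for odd \(m\). The value \(|z|=5\) does not occur. By \eqref{eq:mean} and \(z^2\ge1\), the proportion with \(|z|\ge11\) is less than \(1/56\) for even \(m\), and less than \(1/200\) for odd \(m\). As \(m\ge12\), we get
\[
|A|>|\cP|/100>3\cdot2^m.
\]

The matrix of commutation signs of the \(R_{a,b}\) is a Hadamard matrix, of operator norm \(2^m\). So some element of \(A\) anticommutes with at least \((|A|-2^m)/2>2^m\) elements of \(A\). These cannot all commute with one another. Thus \(A\) contains three pairwise anticommuting elements. They are linearly independent, since a product of two anticommuting observables is antisymmetric. By Witt's theorem they form the diagonal of a square. All six lines of this square meet \(A\) and so have type \(-1\), contrary to \eqref{eq:square}.
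\end{proof}

\section{Decomposition of Vectors of Arbitrary Norm}\label{sec:general}

\subsection{Finding a Large Coordinate}

\begin{lemma}\label{lem:bias}
Let \(0\ne x\in\Lambda_m\cup\Lambda'_m\) and \(N=N(x)\). If \(m\ge300N^2\), then \(|P_x(R)|\ge1/(78N)\) for some observable \(R\).
\end{lemma}

\begin{proof}
Suppose not. Put \(K=N^2\) and let \(y\in\Lambda_{2m}\) be as in Lemma~\ref{lem:bell}. Then \(\E y^2\le K\) and \(y(0)=2^{\lfloor m/2\rfloor}N\ge13K\). Choose an even \(J\ge0\) such that
\[
\lambda:=2^{-J/2}y(0)\in[13K,26K).
\]
Then \(J\le m\), and \(f_0=y-y(0)\delta_0\) satisfies \(\|f_0\|_\infty\le y(0)/(78K)\le2^{J/2}/3\).

We apply \(J\) Hadamard transforms, each after a linear change of coordinates. After \(i\) steps, \(y\) will have become \(2^{-i/2}y(0)1_{U_i}+f_i\), where \(U_i\) is a subspace of dimension \(i\) and \(f_i\) is the image of \(f_0\). Put \(F_i=\cosh(6\cdot2^{(i-J)/2}f_i)\). Since \(\cosh t\le1+t^2\) for \(|t|\le2\), we have \(\log\E F_0\le36\cdot2^{-J}K\). By averaging, there is \(b\notin U_i\) with
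\[
\E_vF_i(v)F_i(v+b)\le(\E F_i)^2/(1-2^{i-2m}).
\]
Choose coordinates in which \(b\) is the first unit vector and \(U_i\subseteq\{v_1=0\}\), and apply \(H_1\). By the addition formula for \(\cosh\), the left side above equals \(\E F_{i+1}\). Therefore
\[
\log\E\cosh(6f_J)\le36K+J2^{J-2m}\le37K.
\]

The final vector \(y'=\lambda1_{U_J}+f_J\) lies in \(\Lambda_{2m}\). Its two summands are orthogonal, so \(M:=\|y'\|_\infty\ge\lambda\). By Lemma~\ref{lem:arith}(c), the set \(B=\{|y'|=M\}\) has density at least \(e^{-3M}\). On \(B\) we have \(|f_J|\ge M-\lambda\). Hence \(\frac12e^{-3M}e^{6(M-\lambda)}\le e^{37K}\), which gives \(M\le2\lambda+13K\le65K\).

On \(B\setminus U_J\) we have \(|f_J|=M\). So this set has density at most \(2e^{37K-6M}<\frac12e^{-3M}\). Therefore the density of \(U_J\) satisfies
\[
2^{-m}\ge2^{J-2m}\ge\tfrac12e^{-3M}\ge e^{-196K}.
\]
This contradicts \(m\ge300K\).
\end{proof}

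\begin{lemma}\label{lem:large}
For \(0\ne x\in\Lambda_m\) there is \(g\in G_m\) with \(\|gx\|_\infty\ge2^{m/2-151N(x)^2}\).
\end{lemma}

\begin{proof}
We show by induction on \(m\) that for nonzero \(x\in\Lambda_m\cup\Lambda'_m\), with \(N=N(x)\), some \(g\in\cC_m\) has \(\|gx\|_\infty\ge2^{(m-1)/2-150N^2}\). This suffices, since one further Hadamard transform loses at most a factor \(\sqrt2\).

If \(m<300N^2\), use \(\|x\|_\infty\ge2^{-1/2}\). Otherwise choose an observable \(R\) with \(P_x(R)\le-1/(78N)\). If \(x_R=0\), apply the induction hypothesis to \(x_{-R}/\sqrt2\), for which the value of \(N\) is unchanged. If \(x_R\ne0\), apply it to \(x_R\), using \(N(x_R)^2\le N^2-1/78\).
\end{proof}

\subsection{Separating Large and Small Coordinates}

The next lemma says that small coordinates cannot compensate for a nonintegral spike, even if their total norm is large.

\begin{lemma}\label{lem:flat}
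For a sufficiently large absolute constant \(C_0\), the following holds with \(\tau(K)=\lceil C_0K^2\rceil\). Let \(K\ge1\) and \(k\ge1\), and suppose that \(2^k(c\delta_p+g+f)\in\Lambda_{2k}\), where
\[
\|g\|\le\tfrac1{30},\qquad\|f\|^2\le K,\qquad\|f\|_\infty\le2^{-\tau(K)}.
\]
Then \(\dist(c,\Z)<1/10\).
\end{lemma}

\begin{proof}
Take \(p=0\). Regard all functions as functions on \(V=\F_2\times V_{2k}\) that do not depend on the new coordinate \(v_0\). This doubles squared norms. Let \(u\) be the new unit vector. For \(\beta=\sum_{r<s}\beta_{rs}v_rv_s\) and a linear form \(\ell\), both uniformly random, put
\[
\xi_w=\sum_{v\in V}(-1)^{\beta(v)+\ell(v)}w(v).
\]
The values of an element of \(\Lambda_{2k}\) have sum divisible by \(2^k\). Apply this on the hyperplanes of \(V\), after the sign change. For \(w=c(\delta_0+\delta_u)+g+f\), it shows that \(\xi_w\) is an integer whose parity does not depend on \(\ell\). The spike contributes \(2c\) if \(\ell(u)=0\), and \(0\) otherwise. Hence for every \(\beta\),
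\begin{equation}\label{eq:sin}
|\sin\pi c|=\bigl|\E_\ell(-1)^{\ell(u)}e^{i\pi(\xi_g+\xi_f)}\bigr|
\le\bigl|\E_\ell(-1)^{\ell(u)}e^{i\pi\xi_f}\bigr|+\frac{\pi\sqrt2}{30},
\end{equation}
where we used Parseval's identity for \(\xi_g\). It suffices to find \(\beta\) for which the first term on the right is at most \(1/32\), since then \(2\dist(c,\Z)\le|\sin\pi c|<1/5\). We need two estimates.

The first holds for every function \(w\) on every binary space. If \(\Psi_w(\beta)=\E_\ell\cosh\xi_w\), then
\begin{equation}\label{eq:log}
\E_\beta\log\Psi_w(\beta)\le\|w\|^2/2.
\end{equation}
Indeed, split \(w=(w_0,w_1)\) by one coordinate \(v_0\), and write \(\beta=\beta'(v')+v_0(b\cdot v')\). The addition formula for \(\cosh\) gives \(\E_b\Psi_w(\beta)=\Psi_{w_0}(\beta')\Psi_{w_1}(\beta')\). Now use Jensen's inequality and induction on the dimension, starting from \(\log\cosh t\le t^2/2\).

The second concerns \(\mu_j(\beta)=\E_\ell(-1)^{\ell(u)}\xi_f^j\). We have \(\mu_0=0\), and we claim that
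\begin{equation}\label{eq:moment}
\E_\beta\mu_j^2\le2^{2j^2}(2K)^j\|f\|_\infty^2.
\end{equation}
The left side is the sum of \(f(p_1)\cdots f(p_{2j})\) over certain binary matrices with rows \(p_1,\dots,p_{2j}\). In these matrices the first \(j\) rows sum to \(u\), so do the last \(j\), and distinct columns are orthogonal. Let \(c_0\) be column \(0\), and let \(Q\) be the span of the other columns. Then \(Q\) is self-orthogonal and \(c_0\in Q^\perp\). Also \(c_0\notin Q\), because \(c_0\) has odd weight on the first \(j\) positions and the words of \(Q\) have even weight there. So \(d:=\dim Q\le j-1\), and there are at most \(2^{2j^2}\) pairs \((c_0,Q)\).

Fix such a pair, and an information set \(I\) of \(Q\). A word of \(Q\) supported on \(I\) is orthogonal to all of \(\F_2^I\), and so is zero. Hence there is a second information set \(I'\) disjoint from \(I\). The rows indexed by \(I\) determine the matrix, as do those indexed by \(I'\). Bound the other \(2j-2d\ge2\) factors by \(\|f\|_\infty\) and apply the Cauchy--Schwarz inequality. The pair contributes at most \((2K)^d\|f\|_\infty^2\) in absolute value. This proves \eqref{eq:moment}.

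Let \(D=2\lceil60K\rceil\). Taylor's formula and \(|t|^D/D!\le2^{-D}\cosh2t\) give
\[
\bigl|\E_\ell(-1)^{\ell(u)}e^{i\pi\xi_f}\bigr|\le\sum_{j<D}\frac{\pi^j}{j!}|\mu_j(\beta)|+2^{-D}\Psi_{2\pi f}(\beta).
\]
By \eqref{eq:log}, with probability at least \(1/2\) the last term is at most \(2^{-D}e^{8\pi^2K}\le1/64\). By \eqref{eq:moment}, the sum has mean at most \(e^\pi2^{D^2}(2K)^{D/2}2^{-\tau(K)}\), which is less than \(1/128\) for large \(C_0\). So the sum is at most \(1/64\) with probability greater than \(1/2\). Some \(\beta\) satisfies both bounds.
\end{proof}

\begin{proposition}\label{prop:split}
Let \(0\ne y\in\Lambda_m\), \(N=N(y)\) and \(\tau=\tau(4N)\). For every integer \(k_0\le m/2\) there are an integer \(k\in[k_0-5400N\tau,k_0]\) and a decomposition \(y=y_1+f\) with
\[
y_1,f\in\Lambda_m,\qquad y_1\in2^k\Z^{V_m},\qquad\|f\|_\infty\le2^{k-\tau}.
\]
\end{proposition}

\begin{proof}
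Let \(f_k(v)\) be \(y(v)\) minus a nearest multiple of \(2^k\). Let \(g_k\) agree with \(f_k\) where \(|f_k|>2^{k-2\tau}\), and vanish elsewhere. Let \(k\) run through \(k_0,k_0-2\tau,\dots\), and fix \(v\). At most one \(k\) with \(2^k\ge|y(v)|\) has \(g_k(v)\ne0\), and for it \(|g_k(v)|\le|y(v)|\). For the remaining \(k\) we use \(|g_k(v)|\le2^{k-1}\). This gives \(\sum_kg_k(v)^2\le2y(v)^2\), and so \(\sum_k\E g_k^2\le N\). Choose \(k\) in the stated range with \(\E g_k^2\le1/2700\). Put \(f=f_k\), \(g=g_k\) and \(y_1=y-f\). If \(k\le0\), then \(f=0\) and we are done. So assume \(k>0\).

Since \(2^k\) divides \(y_1\), the restriction of \(f\) to any flat of dimension \(d\le2k+1\) lies in \(\Lambda_d\). Fix a point \(p\) and an integer \(j\in[k-\tau,k]\). We claim that
\begin{equation}\label{eq:digit}
\dist(2^{-j}f(p),\Z)<1/10.
\end{equation}
This is clear if \(j\le0\). Otherwise, a random \(2j\)-flat \(W\) through \(p\) contains any other given point with probability at most \(2^{2j-m}\). By Markov's inequality, some such \(W\) has
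\[
4^{-j}\sum_{W\setminus\{p\}}g^2\le\frac1{900},\qquad4^{-j}\sum_{W\setminus\{p\}}(f-g)^2\le\frac{3N}2.
\]
Also \(2^{-j}\|f-g\|_\infty\le2^{-\tau}\). Lemma~\ref{lem:flat}, applied to \(f|_W\), proves \eqref{eq:digit}. Starting from \(|2^{-k}f(p)|\le1/2\) and lowering \(j\) one step at a time, we get \(|2^{-j}f(p)|<1/10\) throughout the range. Hence \(\|f\|_\infty\le2^{k-\tau}\).

It remains to prove \(f\in\Lambda_m\). Call a \(d\)-flat \(W\) \emph{bad} if \(f|_W\notin\Lambda_d\); this requires \(d\ge2k+2\). Put \(\sigma(W)=(\E_Wf^2)^{1/2}\). By Parseval's identity, at least three quarters of the characters \(\chi\) of \(W\) satisfy
\[
|\E_Wf^2\chi|\le2^{1-d/2}\|f\|_\infty\sigma(W).
\]
Among them are \(d\) independent ones, which we take as coordinates. Then all \(2d\) facets \(W'=\{v_i=0\}\), \(\{v_i=1\}\) satisfy \(\sigma(W')\le\sigma(W)+2^{-d/2}\|f\|_\infty\).

Suppose that \(V_m\) is bad. Pass repeatedly to a bad facet of this kind, until we reach a bad \(d\)-flat \(W\) that has none. Then
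\[
\sigma(W)\le\sqrt{N/2}+\sum_{i\ge2k+2}2^{-i/2}2^{k-\tau}\le2\sqrt N.
\]
Every coefficient of \(f|_W\) of degree less than \(d\) is a coefficient on a facet, so it has the required divisibility. The top coefficient is a difference of top coefficients on two facets, so it is divisible by \(2^{\lfloor(d-1)/2\rfloor}\). As \(W\) is bad, \(d\) is even and \(f|_W+2^{d/2-1}\delta_{(1,\dots,1)}\in\Lambda_d\). This contradicts Lemma~\ref{lem:flat} with \(c=1/2\), \(g=0\) and \(K=4N\).
\end{proof}

\subsection{The Decomposition and Its Consequences}

For \(x\in\Lambda_m\), let \(\rho(x)\) be the least integer \(\rho\ge0\) such that \(gx\in2^{\lfloor m/2\rfloor-\rho}\Z^{V_m}\) for some \(g\in G_m\). Writing \(gx=2^{\lfloor m/2\rfloor-\rho}w\), we have
\begin{equation}\label{eq:sparse}
\|w\|_1\le\|w\|^2\le4^\rho N(x),\qquad N(x)\in4^{-\rho}\Z.
\end{equation}

\begin{theorem}\label{thm:decomp}
Every \(x\in\Lambda_m\) is a sum of nonzero vectors \(x_i\in\Lambda_m\) with
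\[
\sum_iN(x_i)\le\tfrac43N(x),\qquad\rho(x_i)\le C_1N(x_i)^3,
\]
where \(C_1\) is an absolute constant.
\end{theorem}

\begin{proof}
Let \(N=N(x)\ge1\). We prove by induction on \(N\) that the \(x_i\) can be chosen with \(\sum(N(x_i)-\frac14)\le N-\frac14\). This implies the first bound, since \(N(x_i)\ge1\).

Take \(y=gx\) from Lemma~\ref{lem:large}, and apply Proposition~\ref{prop:split} with \(k_0=\lfloor m/2-151N^2\rfloor\). Then \(y_1\ne0\), because \(\|f\|_\infty<\|y\|_\infty\). If \(f=0\), then \(\rho(x)=O(N^3)\) and we are done. Otherwise use the pointwise bounds \(|y_1f|\le2^{-\tau}y_1^2\) and \(|y_1|\le2|y|\). They give
\[
N(y_1)+N(f)\le N+2^{3-\tau}N\le N+\tfrac14.
\]
Both norms are therefore at most \(N-\frac34\). Apply the induction hypothesis to \(g^{-1}y_1\) and \(g^{-1}f\).
\end{proof}

\begin{lemma}\label{lem:pair}
Let \(x,x'\in\Lambda_m\), \(\rho=\rho(x)\) and \(\rho'=\rho(x')\). There are integers \(n\) and \(j\in[0,m/2]\) such that
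\[
\langle x,x'\rangle=n2^{-\rho-\rho'-j},\qquad|n|\le2\cdot4^{\rho+\rho'}N(x)N(x'),\qquad\rho(x+x')\le\max(\rho,\rho'+j).
\]
\end{lemma}

\begin{proof}
Choose \(g,w\) and \(g',w'\) as in \eqref{eq:sparse}, and put \(M=gg'^{-1}\). The column \(M\delta_0\) is a minimal vector of \(\cL_m\). Since \(M\) normalizes the Pauli group, every other column is a signed permutation of it. So all nonzero entries of \(M\) are \(\pm2^{-j}\), for one \(j\in[0,m/2]\). Now \(\langle x,x'\rangle\) is \(2^{-\rho-\rho'}w^{\mathsf T}Mw'\) or twice this, and \eqref{eq:sparse} bounds \(n\). The last claim follows from \(gx'=2^{\lfloor m/2\rfloor-\rho'}Mw'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Only the upper bound remains. Let \(N(x)\le K\). By Theorem~\ref{thm:decomp}, \(x\) is a sum of at most \(2K\) vectors for which \(N\) and \(\rho\) are \(O_K(1)\). Put \(\eta=(k+1-K)/(4K^2)\). Whenever two summands have inner product at least \(\eta\) in absolute value, replace them by their sum, discarding it if it is zero. For such a pair, the integer \(j\) in Lemma~\ref{lem:pair} is \(O_K(1)\). There are at most \(2K\) mergers, so \(N\) and \(\rho\) remain \(O_K(1)\) for all summands.

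Let \(x_1,\dots,x_r\) be the final summands. Then
\[
r\le\sum_iN(x_i)<K+4K^2\eta=k+1,
\]
so \(r\le k\). In \(N(x)=\sum N(x_i)+2\sum_{i<l}\langle x_i,x_l\rangle\), each \(N(x_i)\) has \(O_K(1)\) possible values by \eqref{eq:sparse}. Each of the at most \(\binom k2\) inner products has \(O_K(m)\) possible values by Lemma~\ref{lem:pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Part (a) was proved in Section~\ref{sec:construct}. For (b), let \(t=N(x)\) and decompose \(x\) by Theorem~\ref{thm:decomp}. The function \(\wt\) is subadditive, and \(\wt(n2^j)\le1+\log_2|n|\) for nonzero integers \(n\). So Lemma~\ref{lem:pair} gives
\[
\wt(t)\le\sum_{i,l}\wt\langle x_i,x_l\rangle=O\Bigl(\sum_{i,l}\bigl(N(x_i)^3+N(x_l)^3\bigr)\Bigr)=O(t^4).
\]

By (b), each bounded part of \(\bigcup_mS_m\) lies in the sum of \(\Z\) and finitely many copies of the compact set \(\{0\}\cup\{\pm2^{-j}:j\ge1\}\). This sum is closed and countable, hence nowhere dense.

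Finally, for an integer \(n\ge0\), let \(t=n+\sum_{i=1}^{\lfloor h/2\rfloor}4^{-i}\in2^{-h}\Z\). The non-adjacent signed binary expansion of a number has the least possible number of terms, so \(\wt(t)\ge\lfloor h/2\rfloor\). Thus \(t\notin S_m\) whenever \(C(n+1)^4<\lfloor h/2\rfloor\). This gives a missing value of size at least \(cm^{1/4}\).
\end{proof}

\section{Conclusion}\label{sec:end}

The spectrum of \(\Lambda_m\) is now known exactly up to \(5d_m/2\) and from \(6\lceil\sqrt{m/2}\,\rceil d_m\) on. Its size below every fixed multiple of \(d_m\) is known up to a constant factor.

We do not obtain an explicit list between these two ranges, and the exponents \(1/4\) and \(1/2\) in Theorem~\ref{thm:global} do not meet. The norm of a sum of \(r\) minimal vectors has \(\wt=O(r^2)\). We therefore expect that \(\wt(t)=O(t^2)\) for all \(t\in S_m\), which would place the last gap at order \(\sqrt m\,d_m\).

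\begin{thebibliography}{99}
\bibitem{BW} E.~S. Barnes and G.~E. Wall, Some extreme forms defined in terms of Abelian groups, \emph{J. Austral. Math. Soc.} 1 (1959), 47--63.
\bibitem{BS} E.~R. Berlekamp and N.~J.~A. Sloane, Restrictions on weight distribution of Reed--Muller codes, \emph{Inform. Control} 14 (1969), 442--456.
\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and D.~Zuckerman, Optimal testing of Reed--Muller codes, \emph{Proc. FOCS} (2010), 488--497.
\bibitem{CHHY} Y.~Cao, S.~Hu, H.~Huang and M.~Yang, The norm spectrum of Barnes--Wall lattices below twice the minimum, arXiv:2610.15288.
\bibitem{Forney} G.~D. Forney, Jr., Coset codes II: Binary lattices and related codes, \emph{IEEE Trans. Inform. Theory} 34 (1988), 1152--1187.
\bibitem{GNW} D.~Gross, S.~Nezami and M.~Walter, Schur--Weyl duality for the Clifford group with applications, \emph{Comm. Math. Phys.} 385 (2021), 1325--1393.
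\bibitem{Kalra} A.~R. Kalra and P.~Sinha, Stabilizer ranks, Barnes Wall lattices and magic monotones, arXiv:2503.04101.
\bibitem{KT} T.~Kasami and N.~Tokura, On the weight structure of Reed--Muller codes, \emph{IEEE Trans. Inform. Theory} 16 (1970), 752--759.
\bibitem{KTA} T.~Kasami, N.~Tokura and S.~Azumi, On the weight enumeration of weights less than \(2.5d\) of Reed--Muller codes, \emph{Inform. Control} 30 (1976), 380--395.
\bibitem{KS} V.~Kliuchnikov and S.~Sch\"onnenbeck, Stabilizer operators and Barnes--Wall lattices, arXiv:2404.17677.
\bibitem{Lovett} S.~Lovett, The density of weights of generalized Reed--Muller codes, arXiv:0904.0811.
\bibitem{Mermin} N.~D. Mermin, Simple unified form for the major no-hidden-variables theorems, \emph{Phys. Rev. Lett.} 65 (1990), 3373--3376.
\bibitem{Nebe} G.~Nebe, paper on the second minimum of the Barnes--Wall lattices (2026), Theorem~3.3, as cited in \cite{CHHY}.
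\bibitem{NRS} G.~Nebe, E.~M. Rains and N.~J.~A. Sloane, The invariants of the Clifford groups, \emph{Des. Codes Cryptogr.} 24 (2001), 99--121.
\bibitem{Peres} A.~Peres, Incompatible results of quantum measurements, \emph{Phys. Lett. A} 151 (1990), 107--108.
\bibitem{Ward} H.~N. Ward, A bound for divisible codes, \emph{IEEE Trans. Inform. Theory} 38 (1992), 191--194.
\end{thebibliography}

\end{document}
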